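\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Id}{\mathbf{I}_d}
\newcommand{\pk}{\mathsf{p}}
\newcommand{\tp}{^{\rm T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title{The Optimal Rate of Convergence of a Probabilistic Scheme\\ for Hamilton--Jacobi--Bellman Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

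\begin{document}
\maketitle

\begin{abstract}
We study the time discretization error of the probabilistic scheme of Fahim, Touzi and Warin for uniformly parabolic Hamilton--Jacobi--Bellman equations. For Lipschitz data, we replace their bounds $-Ch^{1/10}\le v-v^h\le Ch^{1/4}$ by $|v-v^h|\le Ch^{1/2}$, in every dimension and with no compactness assumption on the controls. More generally, data of class $C^\nu$ give the rate $h^{\nu/2}$ for $0<\nu<2$, and $h\log(1/h)$ for $\nu=2$. The exponent is optimal on both sides for every $\nu$. The proof uses no regularity of the discrete solution, and applies to a general class of monotone schemes described by moment conditions.
\end{abstract}

\section{Introduction}

Fahim, Touzi and Warin \cite{FTW} analyzed a backward scheme for fully nonlinear parabolic PDEs, in which one simulates an uncontrolled diffusion and recovers the gradient and the Hessian of the solution by Gaussian integration by parts. They proved its convergence by the method of Barles and Souganidis \cite{BS}, when the simulated diffusion is uniformly elliptic and dominates the nonlinearity. For Hamilton--Jacobi--Bellman (HJB) equations with Lipschitz data they obtained
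\begin{equation}\label{old}
-Ch^{1/10}\le v-v^h\le Ch^{1/4},
\end{equation}
where $v$ is the solution and $v^h$ its approximation with time step $h$. The upper bound comes from Krylov's shaking of coefficients \cite{K97,K00}. The lower bound comes from the switching systems of Barles and Jakobsen \cite{BJ}, and requires the family of coefficients to be totally bounded.

In this paper we determine the true rate. In the same setting, and without total boundedness,
\[
|v-v^h|\le Ch^{1/2},
\]
and neither side can be improved. We also find the optimal rate $h^{\nu/2}$ for data of class $C^\nu$, $0<\nu<2$, and we show that for $C^{1,1}$ data the scheme is of first order up to a logarithm. We do not know whether this logarithm is necessary.

The proof has three steps.

\noindent(i) The HJB operator $\Hc$ is concave, so a mollification $v^\eps$ of $v$ satisfies $\Hc[v^\eps]\ge0$ up to a small error. This is Krylov's starting point \cite{K97}. We mollify with a kernel that has a heavy tail, and we keep the gap $\Hc[v^\eps]$ instead of discarding it.

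\noindent(ii) We prove that, at each point, this gap controls the distance from $v$ to a cubic polynomial at all scales. If $\eps$ is a large multiple of $\sqrt h$, the gap therefore absorbs the consistency error of the scheme, although $v$ need not have third derivatives.

\noindent(iii) By concavity again, $\Hc[2v-v^\eps]\le-\Hc[v^\eps]$. Hence $v^\eps$ and its reflection $2v-v^\eps$ are barriers for $v^h$ from below and from above, and the two sides of the error have the same order.

Step (ii) rests on the Evans--Krylov theory \cite{K87,Saf,Wang} and on polynomial approximation at dyadic scales, in the manner of Caffarelli \cite{Caf}. Exploiting the sign of the differences between a solution and its averages is also familiar from proofs of the Evans--Krylov theorem, see \cite{CS}.

The closest earlier results known to us are the following.
\begin{itemize}
\item For the scheme of \cite{FTW}, Tan \cite{Tan} obtained the two-sided rate $h^{1/8}$, allowing path dependence, when the drift and the diffusion matrix are themselves the control. Guo, Zhang and Zhuo \cite{GZZ} and Akian and Fodjo \cite{AF} modified the scheme in order to weaken the domination condition.
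\item For finite differences, the mesh size $\Delta x$ corresponds to $\sqrt h$. Krylov \cite{K05} proved the rate $\Delta x^{1/2}$ for special schemes and possibly degenerate equations. Under nondegeneracy conditions, Dong and Krylov \cite{DK} reached $\Delta x$ for constant coefficients, and Krylov \cite{K12} reached $\Delta x^{2/3}$ for elliptic equations in domains with $C^{1,1}$ coefficients. For the uniformly parabolic Cauchy problem, our bounds read $\Delta x$ for Lipschitz data and $\Delta x^2\log(1/\Delta x)$ for $C^{1,1}$ data.
\item Song \cite{Song} recently obtained the rate $(1+\log n)/\sqrt n$ in Peng's central limit theorem in dimension one, from a Lipschitz bound on $v_{xx}$ that uses the one-dimensional structure. Theorem \ref{thmgen} gives this rate in every dimension, with a non-explicit constant.
\end{itemize}

Section \ref{secdisc} describes the scheme and places it in a larger class. Section \ref{secasym} contains the main results and their proofs. Section \ref{secmc} adds the Monte Carlo error.

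\medskip
\noindent\textbf{Notations.} We write $A\cdot B={\rm Tr}[A\tp B]$. Points of $\R\times\R^d$ are denoted by $z=(t,x)$ or $\zeta=(s,y)$. We set $|\zeta|=|s|^{1/2}\vee|y|$ and $Q_r=\{|\zeta|<r\}$, and $\av{\phi}{r}$ is the mean of $\phi$ over $Q_r$. Degrees are parabolic: $s$ counts twice. Thus $\Pc_k$ is the space of polynomials of parabolic degree at most $k$, and $\partial^j\phi$ collects the derivatives $\partial_t^iD^l\phi$ with $2i+l=j$. The Taylor polynomial of $\phi$ in $\Pc_2$ at the origin is $J\phi$.

For $0<\nu\le1$, $[\phi]_\nu$ is the H\"older seminorm for the parabolic distance, and $|\phi|_\nu=|\phi|_\infty+[\phi]_\nu$. For $1<\nu\le2$,
\[
|\phi|_\nu=|\phi|_\infty+|D\phi|_{\nu-1}+\sup_{x,\,t\ne t'}\frac{|\phi(t,x)-\phi(t',x)|}{|t-t'|^{\nu/2}}.
\]
A dyadic number is one of $1,\frac12,\frac14,\dots$, and sums over radii run over dyadic numbers. Unless stated otherwise, the positive constants $C,C_i,c_i$ depend only on $d$, $T$ and the constants $\lambda,K,\nu$ introduced below.

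\section{Discretization}\label{secdisc}

Given an arbitrary nonempty set $\mathcal A$ of controls, we consider the problem
\begin{equation}\label{pde}
\Hc[v]:=\inf_{\alpha\in\mathcal A}\Hc^\alpha[v]=0\ \text{ on }[0,T)\times\R^d,\qquad v(T,\cdot)=g,
\end{equation}
where $\Hc^\alpha[\phi]:=\partial_t\phi+A^\alpha\cdot D^2\phi+b^\alpha\cdot D\phi+c^\alpha\phi+f^\alpha$. The coefficients are functions of $(t,x)$, and $A^\alpha$ is symmetric.

\medskip
\noindent\textbf{Assumption H$_\nu$.} \emph{For all $\alpha$, $A^\alpha\ge\lambda\Id$ with $\lambda>0$, and $|A^\alpha|_\nu+|b^\alpha|_\nu+|c^\alpha|_\nu+|f^\alpha|_\nu+|g|_\nu\le K$.}

\medskip
Under this assumption, it is classical that \eqref{pde} satisfies the comparison principle and has a unique bounded continuous viscosity solution $v$, see \cite{K87,Lie,Wang}.

Let $h=T/n$ and $t_i=ih$. Choose a drift $\mu(t,x)$ and a matrix $\sigma(t,x)$, put $a=\sigma\sigma\tp$ and $B^\alpha=A^\alpha-\frac12a$, and let
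\[
F(t,x,u,p,\gamma):=\inf_\alpha\{B^\alpha\cdot\gamma+(b^\alpha-\mu)\cdot p+c^\alpha u+f^\alpha\}.
\]
With $Z$ a standard Gaussian vector and $\hat\psi:=\psi(t+h,x+\mu h+\sqrt h\,\sigma Z)$, the scheme of \cite{FTW} is
\begin{gather}
v^h(T,\cdot)=g,\qquad v^h(t_i,\cdot)=\TT_h[v^h](t_i,\cdot),\label{scheme}\\
\TT_h[\psi](t,x):=\E[\hat\psi]+hF\big(t,x,\E[\hat\psi],\E[\hat\psi H_1],\E[\hat\psi H_2]\big),\label{ftw}
\end{gather}
where $H_1=h^{-1/2}(\sigma\tp)^{-1}Z$ and $H_2=h^{-1}(\sigma\tp)^{-1}(ZZ\tp-\Id)\sigma^{-1}$.

\medskip
\noindent\textbf{Assumption D.} \emph{The maps $\mu,\sigma$ are Borel, $|\mu|_\infty+|\sigma|_\infty+|\sigma^{-1}|_\infty\le K$, and for all $\alpha$, $(t,x)$ and $\xi\in\R^d$,}
\begin{equation}\label{dom}
B^\alpha\ge0,\qquad a^{-1}\cdot B^\alpha\le1,\qquad (b^\alpha-\mu)\cdot\xi+\xi\tp B^\alpha\xi\ge-K.
\end{equation}

\begin{Remark}\label{remass}
Conditions \eqref{dom} are Assumption F(ii)--(iii) of \cite{FTW}, with the domination read in the trace form in which it is used there. In \cite{FTW} they are imposed on the gradient $(F_p,F_\gamma)$. This is equivalent: \eqref{dom} defines a closed convex set, and the slope of an affine majorant of a concave Lipschitz function lies in the closed convex hull of its gradients. The bound on $\sigma^{-1}$ is the uniform ellipticity required in \cite{FTW}. Hence H$_1$ and D hold in the setting of \eqref{old}.
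\end{Remark}

Only a few moments of the scheme will matter. Consider operators of the form
\begin{equation}\label{gen}
\TT_h[\psi](t,x)=\inf_\alpha\Big\{\int\psi(t+h,x+y)\,\pk^\alpha_{t,x}(dy)+hf^\alpha(t,x)\Big\},
\end{equation}
where the $\pk^\alpha_{t,x}$ are signed measures on $\R^d$ depending on $h$. We assume that $\TT_h$ preserves Borel measurability.

\begin{Definition}\label{deford}
Let $m\in\{1,2\}$. The operator \eqref{gen} is \emph{of order $m$} if, uniformly in $\alpha,t,x,h$, the measure $\pk=\pk^\alpha_{t,x}$ satisfies $\pk^-(\R^d)\le Kh$ and
\[
\Big|\int d\pk-1-hc^\alpha\Big|+\Big|\int y\,d\pk-hb^\alpha\Big|+\Big|\int yy\tp d\pk-2hA^\alpha\Big|+\int|y|^{m+2}d|\pk|\le Kh^{1+m/2},
\]
and if in addition, when $m=2$, $|\int y_iy_jy_l\,d\pk|\le Kh^2$ for all $i,j,l$.
\end{Definition}

These conditions and H\"older's inequality imply
\begin{equation}\label{mass}
|\pk|(\R^d)\le1+Ch,\qquad\int|y|^jd|\pk|\le Ch^{j/2}\quad\text{for real }j\in[0,m+2].
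\end{equation}
In particular $\TT_h$ is $(1+Ch)$-Lipschitz for the supremum norm, and $|v^h|_\infty\le C$.

\begin{Lemma}\label{lemftw}
Under Assumptions {\rm H$_\nu$} and {\rm D}, the operator \eqref{ftw} is of order $2$, with $K$ replaced by some $C$.
\end{Lemma}

\begin{proof}
It has the form \eqref{gen} with $\int\phi\,d\pk=\E[\phi(\mu h+\sqrt h\,\sigma Z)\Pi]$, where
\[
\Pi=1-a^{-1}\cdot B^\alpha+h\big(c^\alpha+(b^\alpha-\mu)\cdot H_1+H_1\tp B^\alpha H_1\big).
\]
By \eqref{dom}, $\Pi\ge-2Kh$. Also $|\Pi|\le C(1+|Z|^2)$, and
\[
\E[\Pi]=1+hc^\alpha,\qquad\E[\sigma Z\,\Pi]=\sqrt h\,(b^\alpha-\mu),\qquad\E[\sigma ZZ\tp\sigma\tp\Pi]=2A^\alpha+hc^\alpha a.
\]
Only the odd part of $\Pi$ contributes to $\E[Z_iZ_jZ_l\Pi]$, which is therefore $O(\sqrt h)$. The moment conditions follow by expanding the powers of $\mu h+\sqrt h\,\sigma Z$.
\end{proof}

\begin{Example}\label{exa}
The following schemes need no domination condition.

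(a) Let $\pk$ be $e^{hc^\alpha}$ times the law of $hb^\alpha+(2hA^\alpha)^{1/2}Y$, where $Y$ is centered with identity covariance. This semi-Lagrangian scheme is of order $1$ if $\E|Y|^3<\infty$. It is of order $2$ if $Y$ is symmetric and $\E|Y|^4<\infty$.

(b) Explicit monotone finite differences with a bounded stencil and $\Delta x$ comparable to $\sqrt h$ are of order $2$ when centered, and of order $1$ when the drift is upwinded.

(c) Let $Y^\alpha$ be centered vectors with covariances $2A^\alpha\ge2\lambda\Id$ and $\sup_\alpha\E|Y^\alpha|^3<\infty$, and let $\pk^\alpha$ be the law of $\sqrt h\,Y^\alpha$. Up to a change of sign, this scheme of order $1$ is the recursion of Peng's central limit theorem.
\end{Example}

\section{Asymptotics of the discrete-time approximation}\label{secasym}

\subsection{The main results}

For $0<\nu\le m$, put
\[
\Delta_{\nu,m}(h):=h^{\nu/2}\ \text{ if }\nu<m,\qquad\Delta_{m,m}(h):=h^{m/2}(1+|\log h|).
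\]

\begin{Theorem}[Rate of convergence]\label{thmmain}
Let $0<\nu\le2$, and let Assumptions {\rm H$_\nu$} and {\rm D} hold. Then the scheme \eqref{scheme}--\eqref{ftw} satisfies
\[
\max_{0\le i\le n}|(v-v^h)(t_i,\cdot)|_\infty\le C\Delta_{\nu,2}(h).
\]
In particular, the error is at most $Ch^{1/2}$ for Lipschitz data.
\end{Theorem}

\begin{Theorem}[Optimality]\label{thmopt}
Let $0<\nu\le2$, $d=T=1$, $\mu=0$ and $\sigma=1$. There are two problems satisfying {\rm H$_\nu$} and {\rm D}, both independent of $h$, and a constant $c_0>0$, such that:
\begin{enumerate}
\item[\rm(i)] the first has constant coefficients, and $\inf_x(v-v^h)(0,x)\le-c_0h^{\nu/2}$ for all $h=1/n$;
\item[\rm(ii)] the second satisfies $(v-v^h)(0,\cdot)\ge c_0h^{\nu/2}$ for all dyadic $h$.
\end{enumerate}
\end{Theorem}

By Lemma \ref{lemftw}, Theorem \ref{thmmain} is a special case of the next result.

\begin{Theorem}[General schemes]\label{thmgen}
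Let $m\in\{1,2\}$ and $0<\nu\le m$. Let Assumption {\rm H$_\nu$} hold, and let $v^h$ be defined by \eqref{scheme} with an operator of order $m$. Then
\[
\max_{0\le i\le n}|(v-v^h)(t_i,\cdot)|_\infty\le C\Delta_{\nu,m}(h).
\]
\end{Theorem}

\begin{Remark}
The domination condition cannot simply be dropped from Theorem \ref{thmmain}. Take $d=1$, $\mu=0$, $\sigma=1$, $F=2\gamma$, and $g=k^{-2}\cos kx$ with $hk^2=5/2$. Then $|g|_2$ is bounded as $h\to0$, but each step multiplies $g$ by $(1-2hk^2)e^{-hk^2/2}=-4e^{-5/4}<-1$.
\end{Remark}

\subsection{Regularity of the solution}

From now on, the assumptions of Theorem \ref{thmgen} are in force. For $\beta\in(0,1)$ we use the scaled norms
\[
\|\phi\|_r:=\sup_{Q_r}|\phi|+r^\beta[\phi]_{\beta;Q_r},\qquad
\|\phi\|'_r:=r^{-2}\|\phi\|_r+r^{-1}\|D\phi\|_r+\|\partial^2\phi\|_r .
\]
We need two standard forms of Taylor's formula. The first is
\begin{equation}\label{tay1}
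\|\phi-J\phi\|'_\varrho\le C(\varrho/r)^\beta\|\phi\|'_r\qquad\text{for }\varrho\le r.
\end{equation}
The second states that, if $\phi$ is smooth, $k\in\{1,2\}$, and $P$ is the Taylor polynomial of $\phi$ in $\Pc_{k+1}$, then
\begin{equation}\label{tay2}
|(\phi-P)(\zeta)|\le C\sum_{j=k+2}^4|\zeta|^j\sup_{Q_r}|\partial^j\phi|\qquad\text{for }\zeta\in Q_r.
\end{equation}
The only deep result that we use is the interior estimate for concave equations.

\begin{Theorem}[Evans, Krylov, Safonov, Wang; see \cite{K87,Saf,Wang,Lie}]\label{thmek}
Let $\Lambda,\Lambda'\ge1$ and $K_0\ge0$. There is $\bar\beta=\bar\beta(d,\Lambda)\in(0,1)$ such that the following holds for $0<\beta\le\bar\beta$. Let $G(\zeta,X)$, where $\zeta\in Q_1$ and $X=(u,p,\gamma)$, be concave and $\Lambda$-Lipschitz in $X$. Assume that $G_\gamma\ge\Lambda^{-1}\Id$ and
\[
|G(\zeta,0)|\le K_0,\qquad|G(\zeta,X)-G(\zeta',X)|\le(K_0+\Lambda'|X|)\,|\zeta-\zeta'|^\beta .
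\]
Then every bounded continuous viscosity solution of $\partial_tu+G(\cdot,u,Du,D^2u)=0$ in $Q_1$ is classical, and
\[
\|u\|'_{1/2}\le C(d,\Lambda,\Lambda',\beta)\big(\av{|u|}{1}+K_0\big).
\]
\end{Theorem}

The estimate is usually stated with $\sup|u|$ on the right. The form above follows by combining it with the local maximum principle $\sup_{Q_{3/4}}|u|\le C(\av{|u|}{1}+K_0)$, see \cite[Part I]{Wang} and \cite[Chapter VII]{Lie}. We fix $\beta=\bar\beta\wedge\nu$, where $\Lambda$ is determined by $d,\lambda,K$.

It is convenient to have $v$ defined at all times. We extend the coefficients to $t<0$ by their values at $t=0$, and solve \eqref{pde} on $[-3,T]$. We keep this solution on $[-2,T]$, set $v(t,\cdot)=v(-2,\cdot)$ for $t<-2$, and finally set $v(T+s,\cdot)=v(T-s,\cdot)$ for $s>0$.

Fix a smooth probability density $\eta$, supported in $Q_1$, even in $s$ and in $y$, and positive on the closure of $Q_{1/2}$. Let $\eta_\varrho(s,y)=\varrho^{-d-2}\eta(s/\varrho^2,y/\varrho)$, and write $v_\varrho=v*\eta_\varrho$ and $g_\varrho=g*\eta_\varrho$. Then
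\begin{equation}\label{gr}
|g_\varrho-g|\le C\varrho^\nu,\qquad|g_\varrho|+|Dg_\varrho|+|D^2g_\varrho|\le C\varrho^{\nu-2}\qquad(0<\varrho\le1).
\end{equation}
For $t<T$, let $R=R(t)$ be the largest dyadic number not exceeding $\frac12(1\wedge\sqrt{T-t})$, and put
\[
M=M(t):=R^{\nu-2}\ge1 .
\]

\begin{Lemma}\label{lemreg}
{\rm(i)} On $[0,T]\times\R^d$, for $0<\varrho\le1$,
\[
|v-g_\varrho|\le C\big(\varrho^\nu+(T-t)\varrho^{\nu-2}\big),\qquad|v_\varrho-v|\le C\varrho^\nu,\qquad|\Hc^\alpha[v_\varrho]|\le C\varrho^{\nu-2}.
\]
{\rm(ii)} Let $z\in[0,T)\times\R^d$, and translate $z$ to the origin. The coefficients of $Jv$ are bounded by $CM$, and
\begin{align}
\omega(\varrho):=\|v-Jv\|'_\varrho&\le CM(\varrho/R)^\beta&&\text{for }\varrho\le R,\label{om}\\
|(v-Jv)(\zeta)|&\le CM|\zeta|^2&&\text{for }|\zeta|\ge R.\label{far}
\end{align}
\end{Lemma}

\begin{proof}
By \eqref{gr}, $|\Hc[g_\varrho]|\le C\varrho^{\nu-2}$. The comparison principle gives the first bound in (i), on all of $[-3,T]$.

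Let $z=(t,x)$ with $-2\le t<T$, and let $r=1\wedge\sqrt{T-t}$. Let $\ell$ be the first order Taylor polynomial of $g_r$ at $x$. Then $|v-\ell|\le Cr^\nu$ on $z+Q_r$. The function $v-\ell$ solves an HJB equation with free terms $f^\alpha+b^\alpha\cdot D\ell+c^\alpha\ell$, whose scaled H\"older norms on $z+Q_r$ are at most $Cr^{\nu-2}$. Theorem \ref{thmek}, after scaling, gives $\|(v-\ell)(z+\cdot)\|'_{r/2}\le Cr^{\nu-2}$. This bounds $Jv$, and yields \eqref{om} by \eqref{tay1}.

It also shows that the extended function satisfies, for all but three values of $t$,
\[
|v|+|Dv|+|\partial^2v|\le C\chi(t),\qquad\chi(t):=(1\wedge|T-t|)^{\nu/2-1}.
\]
The integral of $\chi$ over an interval of length $2\varrho^2\le2$ is at most $C\varrho^\nu$. This gives the bound on $\Hc^\alpha[v_\varrho]$. Since $v$ is bounded and continuous, it also gives
\begin{equation}\label{time}
|v(t+s,x)-v(t,x)|\le C(1\wedge|s|)^{\nu/2}.
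\end{equation}
For $|y|\le\varrho$, the even part in $y$ of $v(t+s,x+y)-v(t+s,x)$ is at most $C\chi(t+s)\varrho^2$ in absolute value. Integrating against $\eta_\varrho$ and using \eqref{time}, we get $|v_\varrho-v|\le C\varrho^\nu$. Finally, \eqref{far} follows from \eqref{time}, the bound $|\partial^2v(t,\cdot)|\le CM$, and the inequality $(1\wedge|\zeta|)^\nu\le M|\zeta|^2$ for $|\zeta|\ge R$.
\end{proof}

\subsection{Local expansion of the solution}\label{secloc}

In this subsection we fix a dyadic $\eps\le\frac14$ and a point $z\in[0,T)\times\R^d$ with $R\ge\eps$. We translate $z$ to the origin. Set
\[
\Theta^\alpha:=\Hc^\alpha[v],\qquad\Lc^\alpha:=\partial_t+A^\alpha(0)\cdot D^2,\qquad\kappa(\varrho):=M\varrho^\nu+\mathbf 1_{\{\nu>1\}}\,\varrho\,\omega(\varrho).
\]
On $Q_R$ we have $0\le\Theta^\alpha\le CM$ and $\inf_\alpha\Theta^\alpha=0$. The function $\Theta^\alpha$ measures how far the control $\alpha$ is from being optimal. We shall see that its averages, for any single $\alpha$, control the regularity of $v$. We begin by freezing the coefficients.

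\begin{Lemma}\label{lemfreeze}
For each $\alpha$ there is an affine function $\ell^\alpha(y)$, with coefficients bounded by $CM$, such that
\begin{equation}\label{freeze}
\Theta^\alpha=\Lc^\alpha v+\ell^\alpha+E^\alpha,\qquad\|E^\alpha\|_\varrho\le C\kappa(\varrho)\quad\text{for }\varrho\le R.
\end{equation}
Moreover,
\begin{equation}\label{gap}
\Hc^\alpha[v_\varrho](0)\ge c_1\av{\Theta^\alpha}{\varrho/2}-C\kappa(\varrho)\quad\text{for }\varrho\le R.
\end{equation}
\end{Lemma}

\begin{proof}
Put $\Phi[\phi]=(A^\alpha-A^\alpha(0))\cdot D^2\phi+b^\alpha\cdot D\phi+c^\alpha\phi$. Then
\[
\Theta^\alpha-\Lc^\alpha v=(\Phi[Jv]+f^\alpha)+\Phi[v-Jv].
\]
We have $\|\Phi[v-Jv]\|_\varrho\le C\varrho^{\nu\wedge1}\omega(\varrho)\le C\kappa(\varrho)$, where we use $\omega\le CM$ if $\nu\le1$. The function $\Phi[Jv]+f^\alpha$ has $|\cdot|_\nu$-norm at most $CM$ on $Q_R$. Let $\ell^\alpha$ be its value at the origin if $\nu\le1$, and its first order Taylor polynomial in $y$ if $\nu>1$. The remainder has $\|\cdot\|_\varrho$-norm at most $CM\varrho^\nu$. This proves \eqref{freeze}.

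Next, $\ell^\alpha(0)=(b^\alpha\cdot Dv+c^\alpha v+f^\alpha)(0)$ and $\eta$ is even. Therefore
\[
\Hc^\alpha[v_\varrho](0)=\int(\Theta^\alpha-E^\alpha)\eta_\varrho+b^\alpha(0)\cdot D(v_\varrho-v)(0)+c^\alpha(0)(v_\varrho-v)(0).
\]
The last two terms are bounded by $C\varrho\,\omega(\varrho)$ and $CM\varrho^2$, hence by $C\kappa(\varrho)$. Now \eqref{gap} follows from $\Theta^\alpha\ge0$ and the positivity of $\eta$ on the closure of $Q_{1/2}$.
\end{proof}

For the rest of the subsection, fix any control $\alpha_0$ and write $\theta(\varrho):=\av{\Theta^{\alpha_0}}{\varrho}$. No constant depends on $\alpha_0$. The next lemma is an Evans--Krylov estimate modulo cubic polynomials. Its point is that the size of the polynomial does not appear.

\begin{Lemma}\label{lemrel}
For every $P\in\Pc_3$ and $r\le R$,
\[
\|v-P\|'_{r/8}\le CK_0,\qquad\text{where }K_0:=r^{-2}\av{|v-P|}{r}+\theta(r)+\kappa(r).
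\]
\end{Lemma}

\begin{proof}
Let $u(s,y)=r^{-2}(v-P)(r^2s,ry)$, and make the same change of variables in $\Theta^\alpha$ and $E^\alpha$. Since $\Lc^\alpha P\in\Pc_1$, \eqref{freeze} becomes
\[
\Theta^\alpha=\Lc^\alpha u+q^\alpha(y)+E^\alpha\ \text{ in }Q_1,\qquad\av{|u|}{1}+\|E^\alpha\|_1\le CK_0,
\]
where $q^\alpha$ is affine in $y$ and independent of $s$. Integrate this identity against $\eta_{1/2}(s,y-y_0)$ with $|y_0|\le\frac12$, and move $\Lc^\alpha$ onto the kernel. We find that $q^\alpha(y_0)$ differs by at most $CK_0$ from the corresponding average of $\Theta^\alpha$. This average is nonnegative, and is at most $C\theta(r)$ when $\alpha=\alpha_0$. Hence
\[
q^\alpha\ge-C_1K_0\ \text{ for all }\alpha,\qquad q^{\alpha_0}\le C_1K_0,\qquad\text{on }\{|y|\le\tfrac12\}.
\]
The affine function $q^\alpha+C_1K_0$ is nonnegative on this ball. Consequently
\begin{equation}\label{slope}
|Dq^\alpha|\le4\big(q^\alpha(y)+C_1K_0\big)\qquad\text{for }|y|\le\tfrac14 .
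\end{equation}

Because $\inf_\alpha\Theta^\alpha=0$, the function $u$ solves $\partial_tu+G(\cdot,D^2u)=0$ in $Q_{1/4}$, where
\[
G(\zeta,\gamma):=\inf_\alpha\{A^\alpha(0)\cdot\gamma+q^\alpha(y)+E^\alpha(\zeta)\}.
\]
We have $|G(\zeta,0)|\le CK_0$. For given $(\zeta,\gamma)$, the infimum may be restricted to the controls whose value does not exceed that of $\alpha_0$. These satisfy $q^\alpha(y)\le C(K_0+|\gamma|)$, and so $|Dq^\alpha|\le C(K_0+|\gamma|)$ by \eqref{slope}. Using the same controls at $\zeta'$, we obtain
\[
G(\zeta',\gamma)-G(\zeta,\gamma)\le C(K_0+|\gamma|)\,|\zeta-\zeta'|^\beta\qquad\text{for all }\zeta,\zeta'\in Q_{1/4}.
\]
Theorem \ref{thmek}, applied in $Q_{1/4}$, completes the proof.
\end{proof}

The polynomials will be supplied by the following fact about the heat equation.

\begin{Lemma}\label{lemlin}
Let $\Lc=\Lc^{\alpha_0}$, and let $u$ and $\partial^2u$ be bounded and continuous on $Q_R$. For $k\in\{1,2\}$ and dyadic $r\le R/4$, there is $P\in\Pc_{k+1}$ such that
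\[
\av{|u-P|}{r}\le Cr^{k+2}\Big(R^{-k-2}\sup_{Q_R}|u|+\sum_{r\le\varrho\le R}\varrho^{-k}\av{|\Lc u|}{\varrho}\Big).
\]
\end{Lemma}

\begin{proof}
Let $\Gamma(s,\cdot)$ be the centered Gaussian density with covariance $2sA^{\alpha_0}(0)$ for $s>0$, and let $\Gamma=0$ for $s\le0$. Away from the origin, $|\partial^j\Gamma(\xi)|\le C|\xi|^{-d-j}$ for $j\le4$. Write $u=u_0+u_1+u_2$, where
\[
u_1(\zeta)=-\int_{Q_{2r}}\Gamma(\xi-\zeta)\Lc u(\xi)\,d\xi,\qquad u_2(\zeta)=-\int_{Q_R\setminus Q_{2r}}\Gamma(\xi-\zeta)\Lc u(\xi)\,d\xi .
\]
Then $\Lc u_0=0$ in $Q_R$. By Fubini's theorem,
\[
\av{|u_1|}{r}\le Cr^2\av{|\Lc u|}{2r},\qquad\av{|u_0|}{R}\le\sup_{Q_R}|u|+CR^2\av{|\Lc u|}{R}.
\]
We apply the interior estimates for the heat equation to $u_0$, and split the integral defining $u_2$ into dyadic shells. This gives, for $j\le4$,
\[
\sup_{Q_r}|\partial^j(u_0+u_2)|\le C\Big(R^{-j}\sup_{Q_R}|u|+\sum_{4r\le\varrho\le R}\varrho^{2-j}\av{|\Lc u|}{\varrho}\Big).
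\]
Take for $P$ the Taylor polynomial of $u_0+u_2$, and use \eqref{tay2}.
\end{proof}

We now introduce the quantity that will govern the consistency error. For a function $\phi$ on $\R\times\R^d$, let $N_z(\phi)$ be the infimum of the numbers $N$ for which some $P\in\Pc_{m+1}$, with all coefficients bounded by $N$, satisfies
\begin{equation}\label{defN}
|\phi(z+\zeta)-P(\zeta)|\le N\big(|\zeta|^{m+2}+\eps^{m-\beta}|\zeta|^{2+\beta}\big)\qquad\text{for all }\zeta\in\R\times\R^d .
\end{equation}
The functional $N_z$ is subadditive and absolutely homogeneous. For $k\in\{1,2\}$, put
\[
\Sigma_k:=MR^{-k}+\sum_{\eps\le\varrho\le R}\varrho^{-k}\big(\theta(\varrho)+\kappa(\varrho)\big).
\]

\begin{Proposition}\label{propexp}
We have $N_z(v)\le C\Sigma_m$, and $\omega(r)\le Cr\Sigma_1$ for dyadic $r\in[\eps,R]$.
\end{Proposition}

\begin{proof}
\textbf{1.} We claim that, for $k\in\{1,2\}$ and dyadic $r\in[\eps,R]$, there is $P_r\in\Pc_{k+1}$ with
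\begin{equation}\label{Pr}
\|v-P_r\|'_r\le Cr^k\Sigma_k .
\end{equation}
If $r>R/32$, we take $P_r=Jv$ and use \eqref{om}. Otherwise, let
\[
u=v-Jv+s\big(\Lc^{\alpha_0}Jv+\ell^{\alpha_0}(y)\big).
\]
Then $\sup_{Q_R}|u|\le CMR^2$, and $\Lc^{\alpha_0}u=\Theta^{\alpha_0}-E^{\alpha_0}$ by \eqref{freeze}. Lemma \ref{lemlin} gives $P\in\Pc_{k+1}$ with $\av{|u-P|}{8r}\le Cr^{k+2}\Sigma_k$. Now $u-v\in\Pc_3$, and its part of degree $3$ is bounded on $Q_{8r}$ by $CMr^3\le Cr^3\Sigma_1$. We discard this part if $k=1$. In both cases we obtain $P_r\in\Pc_{k+1}$ with $\av{|v-P_r|}{8r}\le Cr^{k+2}\Sigma_k$. Since $\theta(8r)+\kappa(8r)\le(8r)^k\Sigma_k$, Lemma \ref{lemrel} yields \eqref{Pr}.

\textbf{2.} For $k=1$ we have $v-Jv=(v-P_r)-J(v-P_r)$. So \eqref{Pr} and \eqref{tay1} give $\omega(r)\le Cr\Sigma_1$.

\textbf{3.} Take $k=m$ and $\Sigma=\Sigma_m$. For $r<R$, \eqref{Pr} gives $|P_r-P_{2r}|\le Cr^{m+2}\Sigma$ on $Q_r$. Hence the coefficients of degree $j\le m+1$ of $P_r-P_{2r}$ are at most $Cr^{m+2-j}\Sigma$. Summing a geometric series, the same bound holds for the coefficients of $P_\eps-P_r$, for all dyadic $r\in[\eps,R]$. Since $P_R=Jv$, the coefficients of $P_\eps$ are at most $C\Sigma$. Moreover,
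\[
|(v-P_\eps)(\zeta)|\le C\Sigma|\zeta|^{m+2}\qquad\text{for }|\zeta|\ge\eps .
\]
For $|\zeta|<R$, this follows from \eqref{Pr} with $|\zeta|<r\le2|\zeta|$. For $|\zeta|\ge R$, it follows from \eqref{far} and $MR^{-m}\le\Sigma$.

Finally, let $P=P_\eps+J(v-P_\eps)$. By \eqref{Pr}, the coefficients of degree $j$ of $J(v-P_\eps)$ are at most $C\eps^{m+2-j}\Sigma$. So the last two bounds remain true for $P$. For $|\zeta|<\eps$, \eqref{tay1} and \eqref{Pr} give $|(v-P)(\zeta)|\le C|\zeta|^2(|\zeta|/\eps)^\beta\eps^m\Sigma$. Thus \eqref{defN} holds with $N=C\Sigma$.
\end{proof}

\subsection{Derivation of the rate of convergence}

\subsubsection{A heavy-tailed regularization}

Let $L=1+\log_2(1/\eps)$ be the number of dyadic numbers in $[\eps,1]$. We define
\begin{equation}\label{veps}
v^\eps:=\sum_{\eps\le\varrho\le1}w_\varrho\,v_\varrho,\qquad w_\varrho:=Z_\eps^{-1}\Big(\frac\eps\varrho\Big)^m\big(1+(m-1)L\sqrt\varrho\big),
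\end{equation}
where $Z_\eps$ is chosen so that $\sum w_\varrho=1$. The term $L\sqrt\varrho$ is needed only when $\nu>1$. Since $L\sqrt\eps\le C$, we have $1\le Z_\eps\le C$. Also $\frac14w_\varrho\le w_{2\varrho}\le\frac12w_\varrho$.

Let $\delta=\eps^\nu$ if $\nu<m$, and $\delta=\eps^mL$ if $\nu=m$. Summing geometric series gives
\begin{equation}\label{mom}
\sum_\varrho w_\varrho\varrho^\nu\le C\delta,\qquad\text{and}\qquad\sum_\varrho w_\varrho\varrho^2\le C\eps^2L\le C\delta\ \text{ if }m=2.
\end{equation}
In particular, by Lemma \ref{lemreg},
\begin{equation}\label{close}
|v^\eps-v|\le C\delta\qquad\text{on }[0,T]\times\R^d .
\end{equation}
The following inequality is the key to the proof.

\begin{Proposition}\label{propkey}
Let $z=(t,x)\in[0,T)\times\R^d$ with $R=R(t)\ge\eps$. Then
\[
\Hc[v^\eps](z)\ge c_2\,\eps^mN_z(v)-Ce(t),\qquad\text{where }e(t):=M\big(w_R+\delta+\mathbf 1_{\{\nu>1\}}\,\delta/R\big).
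\]
\end{Proposition}

\begin{proof}
Fix a control $\alpha_0$. With the notation of Subsection \ref{secloc}, let
\[
S=\sum_{\eps\le\varrho\le R}w_\varrho\theta(\varrho),\qquad U=\sum_{\eps\le\varrho\le R}w_\varrho\kappa(\varrho).
\]

\textbf{1.} The operator $\Hc^{\alpha_0}$ is affine, so $\Hc^{\alpha_0}[v^\eps]=\sum w_\varrho\Hc^{\alpha_0}[v_\varrho]$. For $\varrho\le R$ we use \eqref{gap}. For $\varrho>R$ we use $|\Hc^{\alpha_0}[v_\varrho]|\le C\varrho^{\nu-2}\le CM$, together with $\sum_{\varrho>R}w_\varrho\le w_R$. Since $w_\varrho\ge\frac14w_{\varrho/2}$ and $\theta(R)\le CM$, we obtain
\begin{equation}\label{st1}
\Hc^{\alpha_0}[v^\eps](z)\ge\tfrac14c_1S-CU-CMw_R .
\end{equation}

\textbf{2.} If $\nu\le1$, then $U\le CM\delta$ by \eqref{mom}. Suppose that $\nu>1$, so that $m=2$. By \eqref{om}, $\sum_{\varrho\le R}\kappa(\varrho)/\varrho\le CM$. Given $\tau\in(0,1)$, we use $\theta(\varrho)\le CM$ for $\varrho>\tau$, and $\varrho^{-1}\le\sqrt\tau\,\varrho^{-3/2}$ for $\varrho\le\tau$. This gives
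\[
\Sigma_1\le\frac{CM}{R}+\frac{CM}{\tau}+\sqrt\tau\sum_{\eps\le\varrho\le R}\varrho^{-3/2}\theta(\varrho).
\]
By Proposition \ref{propexp} and \eqref{mom},
\[
U\le CM\delta+C\Sigma_1\sum w_\varrho\varrho^2\le CM\delta+C\eps^2L\,\Sigma_1 .
\]
Since $\eps^2L\varrho^{-3/2}\le Cw_\varrho$, we conclude that, for every $\nu$,
\begin{equation}\label{st2}
U\le C\sqrt\tau\,S+C\tau^{-1}e(t).
\end{equation}

\textbf{3.} Fix $\tau$ so small that \eqref{st1} and \eqref{st2} give $\Hc^{\alpha_0}[v^\eps](z)\ge\frac18c_1S-Ce(t)$. On the other hand, $(\eps/\varrho)^m\le Cw_\varrho$. So Proposition \ref{propexp} and \eqref{st2} give
\[
\eps^mN_z(v)\le C\eps^m\Sigma_m\le C(Mw_R+S+U)\le C\big(S+e(t)\big).
\]
We combine the two inequalities and take the infimum over $\alpha_0$.
\end{proof}

\subsubsection{Consistency}

\begin{Lemma}\label{lemmoll}
We have $N_z(v^\eps)\le CN_z(v)$.
\end{Lemma}

\begin{proof}
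It suffices to bound $N_z(v_\varrho)$ for $\eps\le\varrho\le1$. Write $v(z+\cdot)=P+\psi$, with $P$ and $N$ as in \eqref{defN}. Then $|\psi(\zeta)|\le2N(\varrho+|\zeta|)^{m+2}$. The polynomial $P*\eta_\varrho$ belongs to $\Pc_{m+1}$, and its coefficients are at most $CN$. The function $\psi_\varrho=\psi*\eta_\varrho$ satisfies
\[
|\psi_\varrho(\zeta)|\le CN(\varrho+|\zeta|)^{m+2},\qquad\sup_{Q_\varrho}|\partial^j\psi_\varrho|\le CN\varrho^{m+2-j}\quad(j\le4).
\]
Its Taylor polynomial $P'\in\Pc_{m+1}$ therefore has coefficients at most $CN$, and $|(\psi_\varrho-P')(\zeta)|\le CN|\zeta|^{m+2}$. On $Q_\varrho$ this is \eqref{tay2}. Outside $Q_\varrho$, each of the two terms obeys this bound.
\end{proof}

\begin{Lemma}\label{lemcons}
Let $h\le\eps^2$. Let $\phi$ be bounded, Borel, and of class $C^{1,2}$ near $z=(t_i,x)$, where $i<n$. Then
\[
\big|h^{-1}(\TT_h[\phi]-\phi)(z)-\Hc[\phi](z)\big|\le C\,(h/\eps^2)^{\beta/2}\,\eps^mN_z(\phi).
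\]
\end{Lemma}

\begin{proof}
Let $P$ and $N$ be as in \eqref{defN}, and let $\pk=\pk^\alpha_z$. The terms of degree at most $2$ in $P$ form the Taylor polynomial of $\phi$ at $z$. So Definition \ref{deford} gives
\[
\int P(h,y)\,\pk(dy)+hf^\alpha(z)=\phi(z)+h\Hc^\alpha[\phi](z)+O(Nh^{1+m/2}).
\]
When $m=2$, the terms of degree $3$ are covered by the bounds on $h\int y\,d\pk$ and on the third moments. By \eqref{defN} and \eqref{mass}, replacing $P(h,y)$ by $\phi(t_i+h,x+y)$ changes the integral by at most $CN(h^{1+m/2}+\eps^{m-\beta}h^{1+\beta/2})$. These estimates are uniform in $\alpha$, and $h^{m/2}\le\eps^{m-\beta}h^{\beta/2}$. It remains to take the infimum over $\alpha$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thmgen}}

Let $\eps$ be the smallest dyadic number with $\eps\ge C_2\sqrt h$, where $C_2\ge1$ is chosen below. Since $v$ and $v^h$ are bounded, we may assume that $C_2\sqrt h\le\frac14$. Then $\eps\le\frac14$ and $\delta\le C\Delta_{\nu,m}(h)$. Let $i_0$ be the first index with $R(t_{i_0})<\eps$, where $R(T):=0$.

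\textbf{1.} \emph{The terminal layer.} For $i\ge i_0$ we have $T-t_i\le16\eps^2$. By \eqref{gr}, Taylor's formula and the moment conditions, $|\TT_h[g_\eps]-g_\eps|\le Ch\eps^{\nu-2}$. As $\TT_h$ is $(1+Ch)$-Lipschitz, it follows that $|v^h(t_i,\cdot)-g_\eps|\le C\eps^\nu$. Together with Lemma \ref{lemreg}(i), this gives
\begin{equation}\label{layer}
|(v^h-v)(t_i,\cdot)|_\infty\le C\delta\qquad\text{for }i\ge i_0 .
\end{equation}

\textbf{2.} \emph{The barriers.} Set $\underline v=v^\eps$ and $\overline v=2v-v^\eps$. Let $z=(t_i,x)$ with $i<i_0$. Since $\Hc$ is concave and $\Hc[v]=0$, we have $\Hc[\overline v]\le-\Hc[\underline v]$. By Lemma \ref{lemmoll}, $N_z(\underline v)+N_z(\overline v)\le CN_z(v)$. So the consistency errors of both functions, in Lemma \ref{lemcons}, are at most $CC_2^{-\beta}\eps^mN_z(v)$. We choose $C_2$ so that $CC_2^{-\beta}\le c_2$. Proposition \ref{propkey} then gives
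\begin{equation}\label{barr}
\underline v(z)\le\TT_h[\underline v](z)+Che(t_i),\qquad\overline v(z)\ge\TT_h[\overline v](z)-Che(t_i).
\end{equation}

\textbf{3.} \emph{Comparison.} The kernels may have a small negative part, so we treat both sides at once. Let
\[
d_i=\sup_x\big((\underline v-v^h)^+\vee(v^h-\overline v)^+\big)(t_i,x).
\]
By \eqref{close}, the three functions $\underline v$, $\overline v$ and $v$ are within $d_i+C\delta$ of $v^h$ at time $t_i$. For bounded $\phi$ and $\psi$, the bounds $\pk^+(\R^d)\le1+Ch$ and $\pk^-(\R^d)\le Kh$ imply
\[
(\TT_h[\phi]-\TT_h[\psi])(t_i,\cdot)\le(1+Ch)\,|(\phi-\psi)^+(t_{i+1},\cdot)|_\infty+Kh\,|(\phi-\psi)(t_{i+1},\cdot)|_\infty .
\]
Apply this to the pairs $(\underline v,v^h)$ and $(v^h,\overline v)$. With \eqref{barr}, we get
\[
d_i\le(1+Ch)d_{i+1}+Ch\big(\delta+e(t_i)\big)\qquad\text{for }i<i_0 .
\]
Moreover $d_{i_0}\le C\delta$, by \eqref{layer} and \eqref{close}.

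If $R(t_i)=\varrho$, then $T-t_i\le C\varrho^2$, so there are at most $C\varrho^2/h$ such indices. Using \eqref{mom}, we find
\[
h\sum_{i<i_0}e(t_i)\le C\sum_{\eps\le\varrho\le1}\varrho^\nu\big(w_\varrho+\delta+\mathbf 1_{\{\nu>1\}}\,\delta/\varrho\big)\le C\delta .
\]
The discrete Gronwall inequality gives $d_i\le C\delta$ for $i\le i_0$. Together with \eqref{layer}, this proves the theorem. \qed

\subsection{Optimality of the rate}

\begin{proof}[Proof of Theorem \ref{thmopt}]
(i) Take $A^\alpha\in\{\frac12,1\}$ and $b^\alpha=c^\alpha=f^\alpha=0$, so that $F=\frac12\min(\gamma,0)$. Assumption D holds. The weights $\Pi$ are $1$ and $\frac12(1+Z^2)$, so $\TT_h$ does not increase the supremum norm.

Let $V$ solve $V_\tau=\min(\frac12V_{xx},V_{xx})$ with $V(0,x)=\cos x$. It is a subsolution of both heat equations. Hence $V(1,x)\le\min(e^{-1/2}\cos x,e^{-1}\cos x)$, and this periodic function has negative mean. Comparing once more with the heat equation, we find $\tau_0,c_3>0$ such that $V(\tau,\cdot)\le-c_3$ for $\tau\ge\tau_0$.

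For the terminal value $g^{(k)}=k^{-\nu}\cos kx$ with $k^2\ge\tau_0$, scaling gives
\[
v(0,x)=k^{-\nu}V(k^2,kx)\le-c_3k^{-\nu}.
\]
On the other hand, computing the first step of the scheme gives
\[
|v^h(0,\cdot)|_\infty\le|\TT_h[g^{(k)}]|_\infty\le k^{-\nu}\big(1+\tfrac12hk^2\big)e^{-hk^2/2}.
\]
Take $k=\lceil C_3h^{-1/2}\rceil$ with $C_3$ a large constant. Then $(v-v^h)(0,\cdot)\le-\frac12c_3k^{-\nu}\le-c_0h^{\nu/2}$.

We now pass to a single terminal value. Since $\sup_{k\ge1}|g^{(k)}|_\nu<\infty$, we can glue these functions, with cutoffs of unit width on disjoint intervals, into one function $g$ with $|g|_\nu<\infty$ that coincides with each $g^{(k)}$ on arbitrarily long intervals. For each $k$, some translates of $g$ converge to $g^{(k)}$, boundedly and locally uniformly. For fixed $h$, the corresponding translates of $v^h$ converge by dominated convergence. Those of $v$ converge by the stability of viscosity solutions and comparison. Hence $\inf_x(v-v^h)(0,x)\le-c_0h^{\nu/2}$ for this $g$ and every $h$.

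(ii) Take a single control, with $A=\frac12$, $b=c=0$, $f=f(t)$ and $g=0$. Then $v(0,\cdot)=\int_0^1f$ and $v^h(0,\cdot)=h\sum_{i<n}f(t_i)$. If $\nu=2$, the choice $f(t)=t$ gives the error $h/2$. If $\nu<2$, take the Weierstrass function
\[
f(t)=-\sum_{j\ge0}2^{-j\nu/2}\cos(2^{j+1}\pi t),
\]
which is $\frac\nu2$-H\"older continuous. For $h=2^{-l}$, the error is $\sum_{j\ge l}2^{-j\nu/2}\ge h^{\nu/2}$.
\end{proof}

\section{Probabilistic numerical scheme}\label{secmc}

In practice, the expectations in \eqref{ftw} are replaced by regression estimators. We finish by showing that a pointwise bound on the one-step error of such an estimator is enough to keep the rate of Theorem \ref{thmmain}.

Let $\hat v^h(t_i,\cdot)$ be jointly measurable random fields, bounded in $x$, with $\hat v^h(T,\cdot)=g$. Put $\xi_i=(\hat v^h-\TT_h[\hat v^h])(t_i,\cdot)$ for $i<n$, and $\xi_n=0$.

\begin{Theorem}
Under the assumptions of Theorem \ref{thmmain}, let $1\le q<\infty$, and suppose that $(\E|\xi_i(x)|^q)^{1/q}\le\rho$ for all $i$ and $x$. Then, for all $i$ and $x_0$,
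\[
\big(\E|(\hat v^h-v)(t_i,x_0)|^q\big)^{1/q}\le C\big(\Delta_{\nu,2}(h)+\rho\,h^{-1-d/(2q)}\big),
\]
where $C$ may also depend on $q$.
\end{Theorem}

\begin{proof}
Let $\Psi(x)=\exp\sqrt{1+|x-x_0|^2}$. Then $|D\Psi|+|D^2\Psi|\le C\Psi$ and $\Psi(x+y)\le e^{|y|}\Psi(x)$. By the proof of Lemma \ref{lemftw}, $|\Pi|\le\Pi+4Kh$, and $|\pk|$ has a density bounded by $Ch^{-d/2}e^{-|y|^2/(Ch)}$. Taylor's formula and H\"older's inequality give, respectively,
\[
\int\Psi(x+y)\,d|\pk|\le(1+Ch)\Psi(x),\qquad\int|\xi(x+y)|\,d|\pk|\le Ch^{-d/(2q)}\Psi(x)\,|\xi/\Psi|_{L^q(\R^d)} .
\]
Thus the quantities $D_i=\sup_x|\hat v^h(t_i,x)-\xi_i(x)-v^h(t_i,x)|/\Psi(x)$ satisfy $D_n=0$ and
\[
D_i\le(1+Ch)D_{i+1}+Ch^{-d/(2q)}|\xi_{i+1}/\Psi|_{L^q(\R^d)} .
\]
It follows that
\[
|(\hat v^h-v^h)(t_i,x_0)|\le|\xi_i(x_0)|+Ch^{-d/(2q)}\sum_{j<n}|\xi_j/\Psi|_{L^q(\R^d)} .
\]
By Fubini's theorem, $\E|\xi_j/\Psi|_{L^q(\R^d)}^q\le C\rho^q$. We conclude with Minkowski's inequality and Theorem \ref{thmmain}.
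\end{proof}

For Lipschitz data, the total error is therefore $O(h^{1/2})$ as soon as the sample size ensures $\rho\le Ch^{3/2+d/(2q)}$.

\end{document}
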